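\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm, right=3.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{On unions of residue classes with large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two estimates for residue classes in $\{1,\ldots,N\}$ whose moduli exceed $\sqrt N$. The first implies that, for $1/2<\alpha<1$, any choice of one class modulo each prime $p\in[N^\alpha,2N^\alpha)$ covers at least
$$
N^{3/2-\alpha-o(1)}
$$
integers up to $N$. Green asked whether the correct exponent at $\alpha=0.51$ is $1$. That question remains open, but the known exponent rises from $0.98$ to $0.99$.

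The second implies the large sieve inequality
$$
\sum_{M\le q\le 2M}\max_{a}\Bigl|\sum_{\substack{n\le N\\ n\equiv a\bmod q}}f(n)\Bigr|^{5/2}
\ll_\varepsilon M^{1+\varepsilon}\sum_{n\le N}|f(n)|^{5/2}
\qquad(N\le M^{3/2}),
$$
which is sharp apart from $M^\varepsilon$. Our tools are a random lifting of residue classes to the projective plane, a two-dimensional larger sieve, and uniform bounds for rational points on curves.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and Main Results}\label{sec:intro}

By a \emph{system} we mean a finite set $\cQ$ of positive integers, called moduli, together with one residue class $a_q\bmod q$ for each $q\in\cQ$. For an integer $N\ge2$, put $[N]:=\{1,\ldots,N\}$ and
$$
r(n):=|\{q\in\cQ: n\equiv a_q\bmod q\}|,
\qquad
U_\mu:=\{n\in[N]: r(n)\ge\mu\}.
$$
Thus $U_1$ is the part of $[N]$ covered by the system. The problem of how small it can be goes back to Erd\H{o}s and Selfridge. Green and Ruzsa \cite{GR} showed that one form of it is equivalent to the arithmetic Kakeya conjecture of Katz and Tao.

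Suppose that the moduli are the primes in $[N^\alpha,2N^\alpha)$, where $0<\alpha<1$ is fixed. Then $\sum_{n\le N}r(n)\asymp N/\log N$, and for $\alpha\le1/2$ the Cauchy--Schwarz inequality shows that $|U_1|$ has the same order. For $\alpha>1/2$ it gives only
\begin{equation}\label{eq:CS}
|U_1|\gg N^{2-2\alpha}.
\end{equation}
Green \cite[Problem 43]{Green} asked whether $|U_1|\ge N^{1-o(1)}$ still holds for $\alpha=0.51$. The arithmetic Kakeya conjecture would imply this, because $U_1$ contains a progression of any fixed length $\ell$ with difference $jp$ whenever $p\in\cQ$ and $j\le N/(\ell p)$.

Improvements of \eqref{eq:CS} are available when $\alpha$ is well above $1/2$. The sum-difference theorem of Katz and Tao \cite{KT}, applied on short blocks as in \cite[Appendix]{CK}, gives the exponent $1-(0.403\ldots)\alpha$. Recently, Chen and Korsky \cite{CK} found a new estimate for unions of progressions in their work on a matching problem of Erd\H{o}s and Pomerance \cite{EP}. It is stated for unions having at most $|\cQ|$ elements, but the computation in the proof of \cite[Lemma 2.1]{CK} yields in general
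\begin{equation}\label{eq:CK}
|U_1|\ge N^{\min\{1-\alpha/3,\ 3/2-\alpha\}-o(1)}.
\end{equation}
We know of no earlier power improvement of \eqref{eq:CS} for any $\alpha\in(1/2,3/5]$.

For moduli in $[M,2M]$ with $M\ge\sqrt N$, the pair counting behind \eqref{eq:CS} gives $|U_\mu|\ll_\varepsilon M^{1+\varepsilon}|\cQ|/\mu^2$. Our first theorem essentially replaces $M$ by $\sqrt N$, however large the moduli are. They need not be prime, or even coprime.

\begin{thm}\label{thm:rich}
Fix $\varepsilon>0$. For every system whose moduli are all at least $\sqrt N$, and every $\mu\ge1$, we have
\begin{equation}\label{eq:rich}
|U_\mu|\ll_\varepsilon N^\varepsilon|\cQ|\left(\frac{\sqrt N}{\mu^2}+\frac1\mu\right).
\end{equation}
\end{thm}

This leads to a lower bound for the covered set.

\begin{cor}\label{cor:union}
Fix $\varepsilon>0$ and let $\sqrt N\le M\le N/4$. Every system with $\cQ\subseteq[M,2M]$ satisfies
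$$
|U_1|\gg_\varepsilon \frac{|\cQ|\,N^{3/2-\varepsilon}}{M^2}.
$$
In particular, if $1/2<\alpha<1$ and the moduli are the primes in $[N^\alpha,2N^\alpha)$, then
$$
|U_1|\ge N^{3/2-\alpha-o(1)}\quad\text{as }N\to\infty,
$$
uniformly in the choice of the residue classes.
\end{cor}

The exponent $3/2-\alpha$ exceeds all those quoted above when $1/2<\alpha<3/4$, and agrees with \eqref{eq:CK} for larger $\alpha$. It lies halfway between the exponent in \eqref{eq:CS} and the conjectured value $1$. For $\alpha=0.51$ we get $0.99$ in place of $0.98$, so Corollary \ref{cor:union} is a partial answer to Green's question and does not settle it.

In the analogy with the Kakeya problem, the classes correspond to $M$ tubes consisting of $k=N/M$ cells each. Our lower bound then reads $k^{3/2}M^{1/2}$, which is the shape of Wolff's bound \cite{Wolff}. Our second theorem is a corresponding maximal inequality.

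\begin{thm}\label{thm:maximal}
Fix $\rho\ge2$ and $\varepsilon>0$, and let $\sqrt N\le M\le N$. For every $f:[N]\to\mathbb C$,
$$
\sum_{M\le q\le 2M}\max_{a}\Bigl|\sum_{\substack{n\le N\\ n\equiv a\bmod q}}f(n)\Bigr|^{\rho}
\ll_{\rho,\varepsilon} N^\varepsilon\left(M+\sqrt N\Bigl(\frac NM\Bigr)^{\rho-2}\right)\sum_{n\le N}|f(n)|^{\rho}.
$$
\end{thm}

The case $\rho=2$ is classical, and interpolating it with the trivial estimate gives the factor $M(N/M)^{\rho-2}$. A function supported at one point shows that the term $M$ is necessary. Hence Theorem \ref{thm:maximal} is best possible, up to $N^\varepsilon$, whenever $(N/M)^{2\rho-3}\le M$. We record the case which corresponds to Wolff's theorem in three dimensions.

\begin{cor}\label{cor:fivehalves}
Fix $\varepsilon>0$. If $N\le M^{3/2}$, then every $f:[N]\to\mathbb C$ satisfies
$$
\sum_{M\le q\le 2M}\max_{a}\Bigl|\sum_{\substack{n\le N\\ n\equiv a\bmod q}}f(n)\Bigr|^{5/2}
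\ll_\varepsilon M^{1+\varepsilon}\sum_{n\le N}|f(n)|^{5/2}.
$$
\end{cor}

Section \ref{sec:rich} contains the main argument, and Section \ref{sec:maximal} derives the maximal inequalities from it.

\section{Proof of Theorem \ref{thm:rich} and Corollary \ref{cor:union}}\label{sec:rich}

We shall replace each residue class by about $N/M$ rational points of the projective plane. This is done so that, when two classes meet in $[N]$, many of their points tend to be congruent modulo a large prime, which is not one of the two moduli. A larger sieve then limits the number of such congruences.

We represent points of $\mathbb P^2(\Q)$ by primitive integer triples. The \emph{height} of a point is the largest absolute value of its coordinates, and two points are \emph{congruent modulo $p$} if their triples are proportional modulo $p$. Irreducibility is meant over $\Q$. The one deep input is the following theorem of Binyamini, Cluckers, and Novikov, in which the quadratic dependence on the degree matters to us.

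\begin{lem}\label{lem:BCN}
There is an absolute constant $\kappa\ge0$ such that, for $W\ge3$, an irreducible curve of degree $d$ in $\mathbb P^2$ contains
$$
\ll d^2\,W^{2/d}(\log W)^\kappa
$$
rational points of height at most $W$. The implied constant is absolute.
\end{lem}

\begin{proof}
See \cite{BCN}. (A curve which is irreducible over $\Q$ but not over $\overline\Q$ has at most $d^2$ rational points, by B\'ezout's theorem.)
\end{proof}

For conics and cubics we need a variant in which only two coordinates are small. Estimates of this kind are familiar from quantitative forms of Hilbert's irreducibility theorem, cf.\ \cite{Vermeulen}, and the bound for the coefficients used below is that of \cite[Theorem 4]{HB}.

\begin{lem}\label{lem:lopsided}
Fix $d\ge2$, $B\ge1$, and $\eta>0$, and let $f\in\Q[X,Y,Z]$ be an irreducible form of degree $d$. For $H\ge3$, the number of $(x,y,z)\in\Z^3$ such that
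$$
f(x,y,z)=0,\qquad \gcd(x,y)=1,\qquad |x|,|y|\le H,\qquad |z|\le H^B
$$
is $\ll_{d,B,\eta}H^{1+\eta}$.
\end{lem}

\begin{proof}
For coprime $x,y$, the polynomial $f(x,y,Z)$ is not identically zero, since otherwise $yX-xY$ would divide $f$. So each pair $(x,y)$ gives at most $d$ solutions. Let $e$ be the degree of $f$ in $Z$. If $e=0$, there are no solutions.

Suppose that $e\ge2$, and fix an integer $m>\max\{d,2B/\eta\}$. The polynomial
$$
g(u,v):=f(u,1,v-u^m)
$$
is irreducible, because $(u,v)\mapsto(u,v-u^m)$ is an automorphism of the affine plane. In $g(u,0)$, the terms of $f$ containing $Z^e$ contribute a polynomial of degree at least $em$, while the others contribute degree at most $(e-1)m+d<em$. Thus $2m\le\deg g\le dm$. A solution with $y\neq0$ gives the zero
$$
(u,v)=\left(\frac xy,\ \frac zy+\frac{x^m}{y^m}\right)
$$
of $g$, and the point $(u:v:1)$ has height at most $2H^{m+B}$. Each such point comes from at most two solutions. By Lemma \ref{lem:BCN}, the number of solutions is
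$$
\ll H^{(m+B)/m}(\log H)^\kappa\ll H^{1+\eta}.
$$

Suppose now that $e=1$. After scaling, $f=G(X,Y)Z-F(X,Y)$ has coprime integer coefficients, and $F,G$ are coprime binary forms of degrees $d$ and $d-1\ge1$. We may assume that there are more than $2d^2$ solutions. By B\'ezout's theorem, every rational form of degree $d$ vanishing at all of them is a scalar multiple of $f$. Cramer's rule therefore bounds the coefficients of $f$ by $H^{O_{d,B}(1)}$. Hence the resultant $\Delta$ of $F$ and $G$ is a nonzero integer of size $H^{O_{d,B}(1)}$.

Both $\Delta X^{2d-2}$ and $\Delta Y^{2d-2}$ lie in the ideal $(F,G)$ of $\Z[X,Y]$. At a solution we have $G(x,y)\mid F(x,y)$ and $\gcd(x,y)=1$, so that $G(x,y)\mid\Delta$. There are $\ll H^\eta$ divisors of $\Delta$, and the nonconstant polynomial $G$ takes each value $\ll H$ times on $[-H,H]^2\cap\Z^2$. The lemma follows.
\end{proof}

The next lemma is our larger sieve. Gallagher's sieve \cite{Gallagher} was extended to the plane by Helfgott and Venkatesh \cite{HV}. We follow Walsh \cite{Walsh12,Walsh14} in constructing a polynomial on a small subset by Siegel's lemma and propagating its vanishing through congruences. The random sampling is as in the degree reduction argument of Guth and Katz \cite{GK}.

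\begin{lem}\label{lem:sieve}
Fix $0<\eta<1/10$, let $N$ be sufficiently large in terms of $\eta$, and let $R\ge1$. Let $S\subseteq\mathbb P^2(\Q)$ consist of at most $N^{1+\eta}$ points of height at most $N^2$, and let $\Gamma$ be a simple graph on $S$. Assume the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each edge is labelled by a prime $p\ge N^{1/3}$ modulo which its endpoints are congruent, and no label occurs more than four times at a vertex.
\item No vertex has more than $R$ neighbours on a single line through it.
\item Every irreducible curve of degree $e$, with $2\le e\le\sqrt N$, contains at most $eN^{1/2+\eta}$ points of $S$.
\end{enumerate}
Then $\Gamma$ has at most $\delta|S|$ edges, where $\delta:=\max\{N^{1/2+3\eta},2R\}$.
\end{lem}

\begin{proof}
Suppose not. Repeatedly deleting vertices of degree at most $\delta$ leaves a nonempty graph which satisfies the same hypotheses. So we may assume that every degree exceeds $\delta$. In particular $|S|>\delta$. Put
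$$
d:=\lceil |S|N^\eta/\delta\rceil
\qquad\text{and}\qquad
m:=\binom{d+2}2.
$$
Then
\begin{equation}\label{eq:d}
N^\eta<d\le \frac{2|S|N^\eta}{\delta}\le 2N^{1/2-\eta},
\end{equation}
so that $m\le N$ and $120d\le\delta$.

Form $S_1\subseteq S$ by keeping each vertex independently with probability $120d/\delta$. By Chernoff's bound, a given vertex has fewer than $60d$ neighbours in $S_1$ with probability at most $\exp(-15d)=o(1/|S|)$. By Markov's inequality, $|S_1|\le240d|S|/\delta$ with probability at least $1/2$. We can therefore fix $S_1$ so that every vertex has at least $60d$ neighbours in $S_1$ and
$$
|S_1|\le 240\,d^2N^{-\eta}\le m/2.
$$

Requiring a ternary form of degree $d$ to vanish on $S_1$ imposes at most $m/2$ linear conditions on its $m$ coefficients, with integer entries bounded by $N^{2d}$. Siegel's lemma \cite[Lemma 2.9.1]{BG} provides such a form $F\in\Z[X,Y,Z]\setminus\{0\}$ with coefficients at most $mN^{2d}$ in absolute value.

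Let $F_1$ be any divisor of $F$ in $\Z[X,Y,Z]$. By Gelfond's inequality \cite[Lemma 1.6.11]{BG}, its coefficients are at most $8^dmN^{2d}$ in absolute value. Hence
$$
|F_1(P)|\le 8^dm^2N^{4d}<N^{5d}\quad\text{for all }P\in S.
$$
If $F_1(P)\ne0$, this integer has fewer than $15d$ prime divisors $p\ge N^{1/3}$. On the other hand, if $F_1$ vanishes at a neighbour of $P$, then the label of the corresponding edge divides $F_1(P)$. By (i), we conclude that
\begin{equation}\label{eq:propagate}
F_1(P)\ne0\quad\Longrightarrow\quad F_1\text{ vanishes at fewer than $60d$ neighbours of $P$}.
\end{equation}
Taking $F_1=F$ and recalling the choice of $S_1$, we see that $F$ vanishes on all of $S$.

Now consider the distinct irreducible components of the curve $F=0$. Their degrees sum to at most $d\le\sqrt N$. By (iii) and \eqref{eq:d}, the components which are not lines contain altogether at most
$$
dN^{1/2+\eta}\le 2|S|N^{-\eta}
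$$
points of $S$. The number of points lying on two distinct linear components is at most
$$
d^2\le \frac{2|S|N^\eta}{\delta}\cdot2N^{1/2-\eta}\le4|S|N^{-3\eta}.
$$
Hence some $P\in S$ lies on exactly one component, and this component is a line $L=0$, where $L$ is a primitive integral linear form. By Gauss's lemma, $F=L^jF_1$ with $F_1\in\Z[X,Y,Z]$ and $F_1(P)\neq0$. Every neighbour of $P$ is a zero of $L$ or of $F_1$. By (ii) and \eqref{eq:propagate}, the degree of $P$ is less than $R+60d\le\delta$, a contradiction.
\end{proof}

We now carry out the lifting. It bounds the number of coprime pairs of moduli whose classes meet in $[N]$.

\begin{lem}\label{lem:pairs}
Fix $\varepsilon>0$, let $\sqrt N\le M\le N$ and $R\ge1$, and consider a system with $\cQ\subseteq[M,2M]$. Let $E$ be the set of pairs of coprime moduli $q<q'$ whose classes have a common element $n\in[N]$ with $r(n)\le R$. Then
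$$
|E|\ll_\varepsilon N^\varepsilon|\cQ|\bigl(\sqrt N+R\bigr).
$$
\end{lem}

\begin{proof}
Fix $0<\eta<\min\{1/10,\varepsilon/4\}$. We may assume that $N$, and hence $M$, is large. Since $qq'>N$, each pair in $E$ has exactly one common element in $[N]$, which we denote by $n(q,q')$.

\smallskip
\emph{Choice of a parameter.} For $\theta\in\mathbb R$, put
$$
s_q:=\lfloor\theta q+1/2\rfloor
\qquad\text{and}\qquad
D(q,q'):=qs_{q'}-q's_q.
$$
Note that $D(q,q')$ depends only on $\theta\bmod1$. Call a pair $(q,q')\in E$ \emph{good} if $D(q,q')$ is a prime in $[M/4,M/2]$ which does not divide $qq'$.

Fix a pair in $E$ and one of the $\gg M/\log M$ primes $p\in[M/4,M/2]$ not dividing $qq'$. As $\gcd(q,q')=1$, there are integers $s,s'$ with $qs'-q's=p$, and
$$
0<\frac{s'}{q'}-\frac sq=\frac p{qq'}\le\frac1{2q'}<\frac1{2q}.
$$
Consequently, whenever $s'/q'-1/(2q')<\theta<s'/q'$, we have $s_q=s$ and $s_{q'}=s'$, so that $D(q,q')=p$. This interval has length at least $1/(4M)$. Summing over $p$, we find that each pair is good with probability $\gg1/\log M$ when $\theta$ is uniform in $[0,1)$.

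Write $\|\cdot\|$ for the distance to the nearest integer. The condition
\begin{equation}\label{eq:dioph}
\|h\theta\|>M^{-1/2}\quad\text{for all integers }1\le h\le M^{1/2-\eta/3}
\end{equation}
fails with probability at most $2M^{-\eta/3}=o(1/\log M)$. We may thus fix $\theta\in[0,1)$ satisfying \eqref{eq:dioph} for which the set $E'$ of good pairs satisfies
\begin{equation}\label{eq:good}
|E'|\gg|E|/\log M.
\end{equation}

\smallskip
\emph{The points and the graph.} Put $k:=\lceil N/M\rceil\le2N/M$, and let $S$ be the set of integer triples
$$
(q,s_q,w)\quad\text{with}\quad q\in\cQ,\quad\gcd(q,s_q)=1,\quad|w|\le5N,\quad w\equiv-s_qa_q\bmod q.
$$
These represent distinct points of $\mathbb P^2(\Q)$ of height at most $5N$, and
\begin{equation}\label{eq:sizeS}
|S|\le11k|\cQ|\ll N.
\end{equation}

Let $(q,q')\in E'$, and write $n:=n(q,q')$ and $p:=D(q,q')$. For each of the $k$ integers $t$ with $0\le t-\theta n<k$, join
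\begin{equation}\label{eq:edge}
(q,\ s_q,\ tq-ns_q)
\qquad\text{and}\qquad
(q',\ s_{q'},\ tq'-ns_{q'})
\end{equation}
by an edge labelled $p$. The first triple belongs to $S$. Indeed, $\gcd(q,s_q)$ divides both $q$ and $p$, hence equals $1$. Moreover $n\equiv a_q\bmod q$, and
$$
|tq-ns_q|\le q|t-\theta n|+n|\theta q-s_q|\le2Mk+N/2\le5N.
$$
The same applies to the second triple. We obtain a simple graph $\Gamma$ on $S$ with exactly $k|E'|$ edges, and we proceed to check the hypotheses of Lemma \ref{lem:sieve}.

\smallskip
\emph{Condition} (i). We have $p\ge M/4\ge N^{1/3}$. Since $qs_{q'}\equiv q's_q\bmod p$ and $p\nmid qq'$, there is a unit $\lambda$ with $(q',s_{q'})\equiv\lambda(q,s_q)\bmod p$. Both points in \eqref{eq:edge} lie on the line
\begin{equation}\label{eq:line}
Z=tX-nY,
\end{equation}
whose coefficients are integers. So their third coordinates are related by the same factor $\lambda$, and the points are congruent modulo $p$.

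Fix a vertex $P=(q,s_q,w)$. For each modulus $q'\ne q$, larger or smaller than $q$, at most one neighbour of $P$ has first coordinate $q'$: the two moduli determine $n$, and then $w$ determines $t$. If this edge has label $p$, then $q's_q\equiv\pm p\bmod q$. As $s_q$ is invertible modulo $q$, this leaves at most four values of $q'\in[M,2M]$.

\smallskip
\emph{Condition} (ii). The line joining $P$ to a neighbour is \eqref{eq:line}, and it determines $n$. Thus the neighbours of $P$ on a given line through $P$ correspond to distinct moduli whose classes contain one and the same $n$, with $r(n)\le R$.

\smallskip
\emph{Condition} (iii). By Lemma \ref{lem:BCN}, an irreducible curve of degree $4\le e\le\sqrt N$ contains
$$
\ll e^2N^{2/e}(\log N)^\kappa\ll e\sqrt N(\log N)^{\kappa+1}
$$
points of $S$. Here the second estimate follows by treating $e\le\log N$ and $e>\log N$ separately.

For $e\in\{2,3\}$ we change coordinates. Dirichlet's theorem gives coprime integers $b,h$ with $1\le h\le\sqrt M$ and $|h\theta-b|\le M^{-1/2}$, and \eqref{eq:dioph} forces $h>M^{1/2-\eta/3}$. Choose integers $b',h'$ with $hb'-h'b=1$ and $0\le h'<h$. Then
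$$
|h'\theta-b'|\le h'\left|\theta-\frac bh\right|+\frac1h\le2M^{-1/2+\eta/3}.
$$
Set $H:=5M^{1/2+\eta/3}$. Since $|s_q-\theta q|\le1/2$, the unimodular substitution
$$
(q,s_q,w)\mapsto(x,y,z):=(hs_q-bq,\ h's_q-b'q,\ w)
$$
maps $S$ to triples with $\gcd(x,y)=1$, $|x|,|y|\le H$, and $|z|\le5M^2\le H^4$. By Lemma \ref{lem:lopsided}, an irreducible conic or cubic contains
$$
\ll H^{1+\eta/3}\ll N^{1/2+2\eta/3}
$$
points of $S$. Hence (iii) holds for large $N$.

\smallskip
Lemma \ref{lem:sieve} and \eqref{eq:sizeS} now give
$$
k|E'|\le11k|\cQ|\max\{N^{1/2+3\eta},2R\}.
$$
Together with \eqref{eq:good}, this proves the lemma.
\end{proof}

It remains to account for moduli with a common factor.

\begin{proof}[Proof of Theorem \ref{thm:rich}]
Split $\cQ$ into $J\ll\log N$ parts, one consisting of the moduli larger than $N$, and each of the others contained in an interval $[M,2M]$ with $\sqrt N\le M\le N$. An integer lying in at least $\mu$ classes lies in at least $\lceil\mu/J\rceil$ classes of one part. So it is enough to prove \eqref{eq:rich} for a single part and for integers $\mu\ge1$. For moduli larger than $N$ we have $\sum_{n\le N}r(n)\le|\cQ|$, whence $|U_\mu|\le|\cQ|/\mu$.

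Assume then that $\cQ\subseteq[M,2M]$ with $\sqrt N\le M\le N$. Each class has at most $2N/M\le2\sqrt N$ elements in $[N]$, which settles the case $\mu=1$. For $\mu\ge2$, put
$$
V:=\{n\in[N]:\mu\le r(n)<2\mu\}.
$$
Let $T$ be the number of triples $(n,q,q')$ in which $q<q'$ are moduli whose classes both contain $n\in V$. Clearly
\begin{equation}\label{eq:Tlower}
T\ge|V|\binom\mu2\ge\frac{\mu^2|V|}4.
\end{equation}
We bound $T$ from above according to the size of $g:=\gcd(q,q')$. Set $g_0:=M/(2\sqrt N)$, and let $\tau$ be the divisor function.

Given $q$ and a divisor $g$ of $q$, there are at most $M/g$ choices for $q'$. The two classes share at most $1+Ng/M^2$ elements of $[N]$, because the least common multiple of $q$ and $q'$ is at least $M^2/g$. The triples with $g>g_0$ therefore number at most
\begin{equation}\label{eq:largeg}
\sum_{q\in\cQ}\ \sum_{g\mid q,\ g>g_0}\left(\frac Mg+\frac NM\right)\le3\sqrt N\sum_{q\in\cQ}\tau(q).
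\end{equation}

For $g\le g_0$ and $1\le b\le g$, let
$$
\cQ_{g,b}:=\{q\in\cQ: g\mid q,\ a_q\equiv b\bmod g\}.
$$
The substitution $n=b+g(n'-1)$ turns the classes indexed by $\cQ_{g,b}$ into a system with moduli $q/g\in[M',2M']$, where $M':=M/g$. If $n\in[N]$, then $n'\in[N']$ with $N':=\lceil N/g\rceil$. We have $\sqrt{N'}\le M'\le N'$, since $M'\ge2\sqrt N$.

A triple $(n,q,q')$ with $\gcd(q,q')=g$ and $n\equiv b\bmod g$ gives the coprime pair $(q/g,q'/g)$. The classes of this pair meet at $n'$, which lies in fewer than $2\mu$ classes of the new system, and the pair determines the triple. By Lemma \ref{lem:pairs} with $R=2\mu$, the number of such triples is
\begin{equation}\label{eq:smallg}
\ll_\varepsilon N^{\varepsilon/2}|\cQ_{g,b}|\bigl(\sqrt N+\mu\bigr).
\end{equation}

Finally, $\sum_{g,b}|\cQ_{g,b}|\le\sum_{q\in\cQ}\tau(q)\ll_\varepsilon N^{\varepsilon/2}|\cQ|$. Thus \eqref{eq:Tlower}, \eqref{eq:largeg}, and \eqref{eq:smallg} give
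$$
|V|\ll_\varepsilon N^\varepsilon|\cQ|\left(\frac{\sqrt N}{\mu^2}+\frac1\mu\right).
$$
Applying this with $\mu,2\mu,4\mu,\ldots$ and summing, we obtain \eqref{eq:rich}.
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor:union}]
We first record an incidence bound, valid for any system with $\cQ\subseteq[M,2M]$ and $\sqrt N\le M\le N$. Let $\cQ$ and $A\subseteq[N]$ be nonempty, and fix $\eta>0$. For every real $y>0$, Theorem \ref{thm:rich} gives
$$
\sum_{n\in A}r(n)=\sum_{\mu=1}^{|\cQ|}|A\cap U_\mu|
\ll_\eta y|A|+N^{\eta/2}|\cQ|\left(\frac{\sqrt N}y+\log N\right).
$$
Choosing $y=N^{1/4}\sqrt{|\cQ|/|A|}$, we get
\begin{equation}\label{eq:incidence}
\sum_{n\in A}r(n)\ll_\eta N^\eta\left(N^{1/4}\sqrt{|\cQ||A|}+|\cQ|\right).
\end{equation}

Now let $M\le N/4$, and put $k:=N/M$ and $\eta:=\varepsilon/4$. We may assume that $N$ is large. Each class has at least $k/4$ elements in $[N]$, so for $A=U_1$ the left-hand side of \eqref{eq:incidence} is at least $k|\cQ|/4$. If $k\ge N^{2\eta}$, the term $N^\eta|\cQ|$ can be absorbed, and
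$$
|U_1|\gg_\eta|\cQ|k^2N^{-1/2-2\eta}.
$$
If $k<N^{2\eta}$, we use that each class has two consecutive elements in $[N]$, and that these determine its modulus. Thus $|U_1|^2\ge|\cQ|$, and since $|\cQ|\le N$,
$$
|U_1|\ge|\cQ|N^{-1/2}\ge|\cQ|k^2N^{-1/2-4\eta}.
$$
As $k^2N^{-1/2}=N^{3/2}/M^2$, the first assertion holds in both cases. For the second, take $M=N^\alpha$ and use $|\cQ|\gg M/\log M$.
\end{proof}

\section{Proof of Theorem \ref{thm:maximal} and Corollary \ref{cor:fivehalves}}\label{sec:maximal}

In this section $\rho\ge2$ is fixed, $\sqrt N\le M\le N$, and the moduli are all the integers in $[M,2M]$. Given the classes $a_q$, write
$$
(Tf)(q):=\sum_{\substack{n\le N\\ n\equiv a_q\bmod q}}f(n)
\qquad\text{and}\qquad
C:=M+\sqrt N\Bigl(\frac NM\Bigr)^{\rho-2}.
$$
Norms are taken with respect to counting measure. Indicator functions are treated first.

\begin{lem}\label{lem:indicator}
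For every $\varepsilon>0$ and $A\subseteq[N]$, we have
$$
\|T\mathbf 1_A\|_\rho^\rho\ll_{\rho,\varepsilon}N^\varepsilon C|A|,
$$
uniformly in the choice of the classes.
\end{lem}

\begin{proof}
Assume that $A$ is nonempty, and put $\eta:=\varepsilon/(2\rho)$. For $\ell\in\{1,2,4,\ldots\}$, let $\cQ_\ell$ be the set of moduli with $\ell\le(T\mathbf 1_A)(q)<2\ell$. This set is empty unless $\ell\le2N/M$. Applying \eqref{eq:incidence} to the system indexed by $\cQ_\ell$, we find
$$
\ell|\cQ_\ell|\ll_\eta N^{1/4+\eta}\sqrt{|\cQ_\ell||A|}+N^\eta|\cQ_\ell|.
$$
Hence $\ell\ll_\eta N^\eta$ or $\ell^2|\cQ_\ell|\ll_\eta N^{1/2+2\eta}|A|$. In the first case $\ell^\rho|\cQ_\ell|\ll N^{\rho\eta}M$. In the second,
$$
\ell^\rho|\cQ_\ell|\ll N^{1/2+2\eta}\Bigl(\frac NM\Bigr)^{\rho-2}|A|.
$$
Both bounds are $\ll N^{\varepsilon/2}C|A|$, and there are $O(\log N)$ values of $\ell$ to sum over.
\end{proof}

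\begin{proof}[Proof of Theorem \ref{thm:maximal}]
Replacing $f$ by $|f|$ and rescaling, we may assume that $f\ge0$ and $\max f=1$. For each $q$, choose a class $a_q$ attaining the maximum in the statement. For integers $0\le j\le\log_2N$, put
$$
A_j:=\{n\in[N]:2^{-j-1}<f(n)\le2^{-j}\}.
$$
Then $2^{-j}|A_j|^{1/\rho}\le2\|f\|_\rho$ and
$$
f\le\frac1N+\sum_j2^{-j}\mathbf 1_{A_j}.
$$
The constant $1/N$ contributes at most $1$ to each $(Tf)(q)$. By Minkowski's inequality, Lemma \ref{lem:indicator}, and $\|f\|_\rho\ge1$,
$$
\|Tf\|_\rho\le(2M)^{1/\rho}+\sum_j2^{-j}\|T\mathbf 1_{A_j}\|_\rho
\ll_{\rho,\varepsilon}\bigl(N^{\varepsilon/2}C\bigr)^{1/\rho}\|f\|_\rho\log N.
$$
Raising this to the power $\rho$ proves the theorem.
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor:fivehalves}]
The claim is trivial for bounded $M$. Otherwise, extend $f$ by zero so that $N=\lceil M^{3/2}\rceil$. Then $\sqrt N\le M\le N$ and $\sqrt N(N/M)^{1/2}\ll M$, so the claim is the case $\rho=5/2$ of Theorem \ref{thm:maximal}.
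\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN}
G.~Binyamini, R.~Cluckers, and D.~Novikov, \emph{Bounds for rational points on algebraic curves, optimal in the degree, and dimension growth}, Int. Math. Res. Not. IMRN (2024), no.~11, 9256--9265.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, Cambridge, 2006.

\bibitem{CK}
K.~Chen and S.~Korsky, \emph{Improved bounds for distinct multiples in intervals}, preprint (2026), arXiv:2607.26450.

\bibitem{EP}
P.~Erd\H{o}s and C.~Pomerance, \emph{Matching the natural numbers up to $n$ with distinct multiples in another interval}, Indag. Math. \textbf{42} (1980), 147--161.

\bibitem{Gallagher}
P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{Green}
B.~Green, \emph{100 open problems}, manuscript.

\bibitem{GR}
B.~Green and I.~Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

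\bibitem{GK}
L.~Guth and N.~H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. \textbf{225} (2010), 2828--2839.

\bibitem{HB}
D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem{HV}
H.~A. Helfgott and A.~Venkatesh, \emph{How small must ill-distributed sets be?}, Analytic number theory: essays in honour of Klaus Roth, Cambridge University Press, Cambridge, 2009, pp.~224--234.

\bibitem{KT}
N.~H. Katz and T.~Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. \textbf{87} (2002), 231--263.

\bibitem{Vermeulen}
F.~Vermeulen, \emph{Dimension growth for affine varieties}, arXiv:2311.05433.

\bibitem{Walsh12}
M.~N. Walsh, \emph{The inverse sieve problem in high dimensions}, Duke Math. J. \textbf{161} (2012), 2001--2022.

\bibitem{Walsh14}
M.~N. Walsh, \emph{The algebraicity of ill-distributed sets}, Geom. Funct. Anal. \textbf{24} (2014), 959--967.

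\bibitem{Wolff}
T.~Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\end{thebibliography}

\end{document}
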